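# Prescribing zeros of orthogonal polynomials on the circle: a short proof of the Simon–Totik theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simon and Totik proved that one can freely prescribe the $n$-th orthogonal polynomial on the unit circle together with $N-n$ zeros of the $N$-th one. We give a one-page proof using the Szegő recursion, division with remainder, and one application of Brouwer's fixed point theorem. It assumes no result about orthogonal polynomials. A separate short argument shows that the $N$-th polynomial is unique, which Simon and Totik left open.

## 1. Introduction

Let $D$ be the open unit disk. A *measure* means a finite positive Borel measure on the unit circle with infinite support. We write $\Phi_d(\mu)$ for the monic orthogonal polynomial of degree $d$ in $L^2(\mu)$.

**Theorem 1** (Simon–Totik [9, Theorem 1]). *Let $1\le n<N$, let $\Phi$ be a monic polynomial of degree $n$ with all its zeros in $D$, and let $a_1,\dots,a_{N-n}\in D$, with repetitions allowed. Then there is a measure $\mu$ such that $\Phi_n(\mu)=\Phi$ and*
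$$A(z)=(z-a_1)\cdots(z-a_{N-n})$$
*divides $\Phi_N(\mu)$.*

### Previous work

The case $N=n+1$ is due to Alfaro and Vigil [1], who used it to answer a question of Turán. I know of two routes to the general case.

*Degree theory.* Simon and Totik [9] take the other $n$ zeros of $\Phi_N(\mu)$ as unknowns and study the map from these zeros to the coefficients of $\Phi_n(\mu)$. When all $a_j=0$, a Jacobian argument shows that this map has topological degree $n!$. They then deform the $a_j$, using weak-$*$ limits of measures to show that no solution escapes to the boundary during the homotopy. Simon's book [8, Theorem 1.7.15] organizes the same proof differently.

*Convex optimization.* Georgiou and Lindquist [6], building on Byrnes, Gusev and Lindquist [3], proved a moment theorem that includes the following statement (see also [5]). Given a measure $\sigma$ and a continuous weight $w>0$, there is a unique trigonometric polynomial $q>0$ of degree at most $n$ such that $(w/q)\,d\theta$ has the same moments as $\sigma$ up to order $n$. Theorem 1 follows by taking $w=|A|^{-2}$ and $d\sigma=|\Phi|^{-2}d\theta$, factoring $q$ by the Fejér–Riesz theorem, and applying the Bernstein–Szegő formula. I have not seen this deduction in print, but I count it as a known route. The moment theorem is proved by minimizing $\int q\,d\sigma-\int w\log q\,d\theta$. One must prove coercivity, control the logarithmic integral when $q$ acquires zeros, exclude minimizers with zeros, and compute the first variation.

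### What is new

The contribution is the proof in Section 2. Its unknowns are the $N-n$ missing coefficients of the Szegő recursion, and they range over the *closed* disk.

In both earlier routes, the main analytic work is to keep the solution away from a boundary. In our coordinates this becomes a remark about divisibility: a recursion coefficient of modulus one produces a polynomial that has no zeros in $D$ and divides all later polynomials.

As a result, the proof has no degree computation, Jacobian, homotopy, limit of measures, extremal problem or spectral factorization. Repeated zeros need no separate treatment. The only non-elementary ingredient is Brouwer's theorem: *every continuous map of a nonempty compact convex subset of $\mathbb R^d$ into itself has a fixed point.*

Steps 1 and 4 below are classical (see [4, 8]) and are proved here for completeness. Steps 2 and 3 are the new argument. The device of solving $F(x)=0$ by projecting $x-F(x)$ onto a convex set is standard in the theory of variational inequalities; compare [7].

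## 2. Proof of Theorem 1

Put $m=N-n$. For a monic polynomial $P$ of degree $d$, let $P^*(z)=z^d\,\overline{P(1/\bar z)}$.

Given $\gamma=(\gamma_1,\dots,\gamma_m)\in\overline D^{\,m}$, start from $P_0=\Phi$ and run the Szegő recursion:
$$
P_k=zP_{k-1}+\gamma_kP_{k-1}^*,\qquad\text{so that}\qquad P_k^*=P_{k-1}^*+\bar\gamma_k\,zP_{k-1}\qquad(k=1,\dots,m).\tag{1}
$$
Then start from $R_m=P_m$ and divide with remainder:
$$
R_k=(z-a_k)R_{k-1}+r_k,\qquad r_k=R_k(a_k)\qquad(k=m,\dots,1).\tag{2}
$$
Both $P_k$ and $R_k$ are monic of degree $n+k$, and their coefficients depend continuously on $\gamma$. We shall find $\gamma\in D^m$ for which all the remainders $r_k$ vanish.

**Step 1.** *Each $P_k^*$ has no zeros in $D$. If $\gamma\in D^m$, it has none in $\overline D$.*

For $z$ in the stated range, we show by induction that $P_k^*(z)\neq0$ and $|P_k(z)|\le|P_k^*(z)|$. This holds for $k=0$, since $\Phi$ and $\Phi^*$ are products of corresponding factors $z-b$ and $1-\bar bz$ with $b\in D$. If it holds for $k-1$, then (1) gives, at the point $z$,
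$$
|P_k^*|\ge(1-|\gamma_kz|)\,|P_{k-1}^*|>0
$$
and
$$
|P_k^*|^2-|P_k|^2=(1-|\gamma_k|^2)\bigl(|P_{k-1}^*|^2-|zP_{k-1}|^2\bigr)\ge0 .
$$

**Step 2.** *If $|\gamma_k|=1$ and $r_j=0$ for all $j>k$, then $r_k=\gamma_kP_k^*(a_k)$.*

Since $|\gamma_k|=1$, (1) gives $P_k=\gamma_kP_k^*$. By (1) again, $P_k$ therefore divides $P_j$ and $P_j^*$ for every $j\ge k$. In particular, it divides
$$P_m=R_k\prod_{j>k}(z-a_j).$$
By Step 1, $P_k=\gamma_kP_k^*$ vanishes at none of the $a_j$, so it divides $R_k$. Both polynomials are monic of the same degree, hence $R_k=P_k=\gamma_kP_k^*$. Now evaluate at $a_k$.

**Step 3.** *There is $\gamma\in D^m$ such that $A$ divides $P_m$.*

Let $\rho(u)=u/\max(1,|u|)$ be the radial projection of $\mathbb C$ onto $\overline D$. Define $T:\overline D^{\,m}\to\overline D^{\,m}$ by
$$
T(\gamma)_k=\rho\!\left(\gamma_k-\frac{r_k}{P_k^*(a_k)}\right),\qquad k=1,\dots,m .
$$
The denominators do not vanish, by Step 1. So $T$ is continuous, and by Brouwer's theorem it has a fixed point $\gamma$.

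We show that $|\gamma_k|<1$ and $r_k=0$ for $k=m,m-1,\dots,1$ in turn. Suppose that $r_j=0$ for all $j>k$, which is vacuous when $k=m$. If $|\gamma_k|=1$, Step 2 gives
$$\gamma_k=T(\gamma)_k=\rho(0)=0,$$
a contradiction. Hence $|\gamma_k|<1$. Since $\rho(u)\in D$ implies $\rho(u)=u$, the fixed point equation now reads $\gamma_k=\gamma_k-r_k/P_k^*(a_k)$. Thus $r_k=0$.

So $\gamma\in D^m$, and $P_m=AR_0$ by (2).

**Step 4.** *For this $\gamma$, the measure $d\mu=|P_m^*(e^{i\theta})|^{-2}\,d\theta$ satisfies $\Phi_{n+k}(\mu)=P_k$ for $0\le k\le m$.*

By Step 1, $1/P_m^*$ is holomorphic near $\overline D$, and $\mu$ has a positive continuous density. For $z=e^{i\theta}$ we have $P_m=z^N\overline{P_m^*}$, so the mean value property gives
$$
\int P_m\,\bar z^{\,j}\,d\mu=\int_0^{2\pi}\frac{z^{N-j}}{P_m^*(z)}\,d\theta=0\qquad(0\le j<N).\tag{3}
$$
This is the claim for $k=m$.

Suppose the claim holds for some $k\ge1$, and put $d=n+k$. Then $P_k\perp1,\dots,z^{d-1}$ in $L^2(\mu)$. Since $P_k^*=z^d\overline{P_k}$ on the circle, also $P_k^*\perp z,\dots,z^d$. By (1),
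$$
(1-|\gamma_k|^2)\,zP_{k-1}=P_k-\gamma_kP_k^*\ \perp\ z,\dots,z^{d-1}.
$$
Hence $P_{k-1}\perp1,\dots,z^{d-2}$, which is the claim for $k-1$.

In particular, $\Phi_n(\mu)=P_0=\Phi$ and $\Phi_N(\mu)=P_m=AR_0$. This proves Theorem 1. $\qquad\blacksquare$

## 3. A complement: uniqueness

Simon and Totik [9] left open whether the data determine $\Phi_N(\mu)$, and the question is repeated in [2]. The answer is yes. This is implicit in the uniqueness part of the moment theorem of [3, 6], and the proof below is a direct form of the strict convexity used there. It is not needed for Theorem 1.

**Theorem 2.** *All measures $\mu$ satisfying the conclusion of Theorem 1 have the same polynomial $\Phi_N(\mu)$.*

We use two classical facts [8, §1.7].

- **(a)** The zeros of $\Phi_d(\mu)$ lie in $D$.
- **(b)** (Geronimus) Two probability measures with the same $\Phi_d$ have the same moments $\int z^j\,d\mu$ for $|j|\le d$.

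*Proof.* Let $\mu_1,\mu_2$ be two such measures, normalized to have mass one. Write $\Phi_N(\mu_i)=AS_i$. Then $S_i$ is monic of degree $n$, and its zeros lie in $D$ by (a). On the circle put $q_i=c_i|S_i|^2$, with $c_i>0$ chosen so that
$$d\nu_i=\frac{d\theta}{|A|^2q_i}$$
has mass one. The computation (3) applies to every monic polynomial of degree $N$ with zeros in $D$, so $\Phi_N(\nu_i)=AS_i=\Phi_N(\mu_i)$. We also have $\Phi_n(\mu_1)=\Phi_n(\mu_2)$. By (b), the measures $\nu_1,\mu_1,\mu_2,\nu_2$ all have the same moments for $|j|\le n$.

Since $q_1-q_2$ is a trigonometric polynomial of degree at most $n$,
$$
0=\int(q_1-q_2)\,d(\nu_2-\nu_1)=\int_0^{2\pi}\frac{(q_1-q_2)^2}{|A|^2q_1q_2}\,d\theta .
$$
Thus $q_1=q_2$. Multiplying by $z^n$ gives the polynomial identity $c_1S_1S_1^*=c_2S_2S_2^*$. The zeros of $S_iS_i^*$ in $D$ are exactly those of $S_i$, with multiplicity. Hence $S_1=S_2$. $\qquad\blacksquare$
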